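\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\wass}{\mathscr{W}}
\newcommand{\dw}{\mathrm{W}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\crit}{\operatorname{crit}_{\mathscr{P}}}
\newcommand{\ldim}{\operatorname{\underline{M}-dim}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\title{Hausdorff measures of Wasserstein spaces: integral tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every gauge function, the Hausdorff measure of the $L^p$ Wasserstein space of a compact $d$-manifold, and more generally of a compact rectifiable space. It is zero or non-$\sigma$-finite according as an explicit integral diverges or converges, and the integral changes form when $\frac1p+\frac1d=\frac12$. In particular no gauge gives a positive $\sigma$-finite measure, which answers a question of Kloeckner for these spaces.

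One of the lower bounds holds over any compact metric space, under an assumption on covering numbers only. It sharpens Kloeckner's estimate of the size of Wasserstein spaces and its later improvements.

We also obtain complete tests for Ahlfors regular spaces when $p=1$, and for Ahlfors regular ultrametric spaces for all $p$. They give obstructions to bi-Lipschitz embeddings between Wasserstein spaces having the same critical parameter.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact metric space and $p\in[1,\infty)$. Optimal transportation defines a distance $\dw_p$ on the Borel probability measures of $X$, and the resulting compact space $\wass_p(X)$ usually has infinite Hausdorff dimension. Kloeckner \cite{K12} proposed to measure it by the Hausdorff measures $\Lambda_f$ with $f(r)=\exp(-r^{-s})$. The value of $s$ at which they drop from $\infty$ to $0$ is the \emph{critical parameter} $\crit$. The main size estimate of \cite{K15} is
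\begin{equation}\label{eq:K}
\crit\wass_p(X)\geq\dim X,
\end{equation}
where $\dim$ is the Hausdorff dimension. That article ends by asking whether a Minkowski dimension can be used instead.

This exponent can now be computed from the literature. Berger and Bochi \cite[Theorem 1.3]{BB}, in part with Peyre, estimated the covering numbers of $\wass_p(X)$. Matt, Riegler and Voigtlaender \cite{MRV} proved that the critical parameter of a closed bounded convex subset of a Banach space can be read from its covering numbers. Since $\wass_1(X)$ is such a set and $\dw_p\geq\dw_1$, these results and the upper bound of \cite{BGV} combine into
\begin{equation}\label{eq:known}
\crit\wass_p(X)=\ldim X,
\end{equation}
the lower Minkowski dimension of $X$. See also \cite{Helfter} for a general theory of such exponents.

Equality \eqref{eq:known} does not decide any gauge at the critical exponent, not even $\exp(-r^{-d})$ over a $d$-manifold, and it does not depend on $p$. Our aim is to replace the exponent by a criterion that applies to each gauge.

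A \emph{gauge} is a continuous non-decreasing function $f$, defined near $0$, with $f(0)=0$ and $f(r)>0$ for $r>0$. Given $d>0$ and an increasing function $\Phi$, put
\[
H(r)=\log\frac1{f(r)},\qquad u(r)=r\,H(r)^{1/d},\qquad
I_f[\Phi]=\int_0\Phi(u(r))\,\frac{\dd r}{r},
\]
where only the convergence at $0$ matters. The exponent $\theta$ and the function $\Psi$ are defined throughout by
\[
\frac1\theta=\frac1p+\frac1d,\qquad
\Psi(u)=\frac{u^\theta}{\bigl(\log(e+1/u)\bigr)^{\theta/d}}.
\]

\subsection{Size estimates}

Let $N(X,r)$ be the least number of balls of radius $r$ covering $X$.

\begin{theo}\label{theo:size}
Let $X$ be any compact metric space and let $d>0$ be a real number such that $\liminf_{r\to0}r^dN(X,r)>0$. If $I_f[\Psi]<\infty$, then $\Lambda_f$ is not $\sigma$-finite on $\wass_p(X)$.
\end{theo}

The hypothesis on $X$ holds for every $d<\ldim X$, so that the theorem contains \eqref{eq:K} and the lower bound in \eqref{eq:known}. It also holds as soon as $X$ has positive $d$-dimensional Hausdorff measure. The conclusion applies for instance to
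\begin{equation}\label{eq:fbeta}
f_\beta(r)=\exp\bigl(-r^{-d}(\log 1/r)^{-\beta}\bigr)
\end{equation}
whenever $\beta>1+d/p$. The next theorem shows that, when $d$ is an integer and $\theta\geq2$, the condition on $f$ cannot be weakened at all.

\subsection{Rectifiable spaces}

For an integer $d\geq1$, we call a compact metric space \emph{$d$-rectifiable} if it is a Lipschitz image of a subset of $[0,1]^d$ and has positive $d$-dimensional Hausdorff measure. Compact Riemannian $d$-manifolds, with or without boundary, are examples. The following is our main result.

\begin{theo}\label{theo:main}
Let $X$ be $d$-rectifiable, let $p\in[1,\infty)$, and set
\begin{equation}\label{eq:Phi}
\Phi(u)=\begin{cases}
u^2&\text{if }\frac1p+\frac1d>\frac12,\\[2pt]
\Psi(u)&\text{if }\frac1p+\frac1d\leq\frac12.
\end{cases}
\end{equation}
For every gauge $f$:
\begin{itemize}
\item if $I_f[\Phi]=\infty$, then $\Lambda_f(\wass_p(X))=0$;
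\item if $I_f[\Phi]<\infty$, then $\Lambda_f$ is not $\sigma$-finite on $\wass_p(X)$.
\end{itemize}
\end{theo}

For $p\leq2$, and for $d\leq2$, the test is thus the convergence of
\[
\int_0 r\,\bigl(\log 1/f(r)\bigr)^{2/d}\,\dd r.
\]
The two cases of \eqref{eq:Phi} correspond to two ways of spreading out a random measure: by small fluctuations of a density everywhere, or by a few atoms at each scale.

In the introduction of \cite{K12}, Kloeckner considers the possibility of obtaining a uniform measure on the Wasserstein space of a manifold as a Hausdorff measure. He asks whether this fails, as it does for the space of closed subsets of an interval by a theorem of Boardman \cite{Boardman} (see also \cite{Goodey}). It does fail.

\begin{coro}
If $X$ is $d$-rectifiable, no Hausdorff measure $\Lambda_f$ is both positive and $\sigma$-finite on $\wass_p(X)$.
\end{coro}

\subsection{Regular and ultrametric spaces}

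A compact space is \emph{Ahlfors $d$-regular} if it carries a probability measure giving to each ball of radius $r\leq1$ a mass comparable to $r^d$. The regular ultrametric spaces $Y(k,q)$ of \cite{K15}, made of infinite words on $k\geq2$ letters, are examples with $d=\log_qk$.

\begin{theo}\label{theo:regular}
Let $X$ be Ahlfors $d$-regular, and assume that $p=1$ or that $X$ is ultrametric. Then the two conclusions of Theorem \ref{theo:main} hold with $\Phi(u)=u^{2p}$.
\end{theo}

Since the tests depend on $p$, they separate spaces that \eqref{eq:known} cannot separate. A map is \emph{co-Lipschitz} if it multiplies all distances by at least some $c>0$.

\begin{coro}\label{coro:embed}
Let $p>p'\geq1$. There is no co-Lipschitz map, hence no bi-Lipschitz embedding, from $\wass_p(X)$ to $\wass_{p'}(X')$ in either of these cases:
\begin{enumerate}
\item $X$ and $X'$ are $d$-rectifiable and $\frac1p+\frac1d\leq\frac12$;
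\item $X$ and $X'$ are Ahlfors $d$-regular ultrametric spaces.
\end{enumerate}
\end{coro}

\subsection{Organization of the article}

Section \ref{sec:prelim} collects the classical facts we use. Section \ref{sec:lower} contains the lower bounds, including Theorem \ref{theo:size}. In Section \ref{sec:trees} we give a criterion for the vanishing of $\Lambda_f$ in terms of weighted trees. It is applied to rectifiable spaces in Section \ref{sec:cube} and to regular spaces in Section \ref{sec:regular}. Section \ref{sec:examples} gives examples and proves Corollary \ref{coro:embed}.

\section{Preliminaries}\label{sec:prelim}

The distance of $X$ is written $\varrho$, and balls of $X$ are open. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{Wasserstein spaces}

By definition, $\dw_p(\mu,\nu)^p$ is the least value of $\int\varrho^p\,\dd\Pi$ over the couplings $\Pi$ of $\mu$ and $\nu$; see \cite{Villani}. We have $\dw_p\geq\dw_1$, and by Kantorovich duality
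\[
\dw_1(\mu,\nu)=\|\mu-\nu\|:=\sup\Bigl\{\int\psi\,\dd(\mu-\nu)\ :\ \psi\text{ is $1$-Lipschitz}\Bigr\}.
\]
This formula defines a norm on signed measures of total mass zero.

A Lipschitz surjection between compact spaces induces a Lipschitz surjection between their Wasserstein spaces, since the image is compact and contains the finitely supported measures. A bi-Lipschitz embedding induces a bi-Lipschitz embedding.

\subsection{Gauges}

Recall that $\Lambda_f(A)$ is the limit, as $\varepsilon\to0$, of the infimum of $\sum f(\diam U_i)$ over the countable covers of $A$ by closed sets of diameter at most $\varepsilon$.

Each function $\Phi$ used in this article is increasing and satisfies $\Phi(2u)\leq C\Phi(u)$. Hence the convergence of $I_f[\Phi]$ is unaffected when $f(r)$ is replaced by $f(Lr)$. It follows that the first conclusion of Theorem \ref{theo:main}, taken for all $f$, passes from a space to the Lipschitz images of its subsets. The second passes from a space to any space in which it embeds by a bi-Lipschitz map.

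We write $H_n=H(2^{-n})$ and $u_n=u(2^{-n})$. As $u\geq u_n/2$ on $[2^{-n-1},2^{-n}]$,
\begin{equation}\label{eq:series}
I_f[\Phi]<\infty\quad\Longrightarrow\quad\sum_n\Phi(u_n)<\infty.
\end{equation}

\subsection{Rectifiable and regular spaces}\label{sec:spaces}

We use two published results.

First, a Lipschitz image of a subset of $\mathbb{R}^d$ is, up to a set of zero $d$-dimensional Hausdorff measure, a countable union of bi-Lipschitz images of compact subsets of $\mathbb{R}^d$ (\cite{Kirchheim}, see \cite[Lemma 4.1]{AK}). In particular, a $d$-rectifiable space contains a bi-Lipschitz copy of a compact set $E\subset[0,1]^d$ of positive Lebesgue measure.

Second, an Ahlfors $d$-regular space $(X,\mm)$ has nested Borel partitions $\mathcal{Q}_0=\{X\},\mathcal{Q}_1,\dots$ such that each $Q\in\mathcal{Q}_j$ has diameter at most $C4^{-j}$ and contains a ball of radius $c4^{-j}$ (\cite[Theorem 2.1]{KRS}, after \cite{Christ}). Thus $\mm(Q)$ is comparable to $4^{-jd}$.

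We shall also need the following property of a compact set $E$ of positive measure in an Ahlfors $d$-regular space. Let $\mm$ be the normalized restriction of the measure to $E$.
\begin{itemize}
\item[$(*)$] There is $c_0>0$ such that, for all small $h$, one can find at least $c_0h^{-d}$ points $x\in E$, at mutual distances at least $4h$, with $\mm(B(x,h))\geq c_0h^d$.
\end{itemize}
Indeed, a maximal $h$-separated subset of $E$ has at most $Ch^{-d}$ points. The balls of radius $h$ around them cover $E$ and have mass at most $Ch^d$. Those of mass less than $ch^d$ carry at most half of the mass if $c$ is small, so there are at least $c'h^{-d}$ others. Each center has a bounded number of centers within distance $4h$, and $(*)$ follows by extraction.

\section{Spreading out random measures}\label{sec:lower}

Superposing independent random choices, one for each scale, is a standard way of producing Frostman measures; compare \cite{K12,MRV}. Separation in the Hamming distance is used for Wasserstein spaces in \cite{BB}. What matters here is to lose only a constant factor at each scale.

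\begin{lemm}\label{lemm:frostman}
Let $\xi=(\xi_n)_{n\geq n_0}$ be independent random variables with finite ranges, $G$ an event of positive probability, and $\xi\mapsto\mu_\xi$ a Borel map from $G$ to $\wass_p(X)$. Assume that for each $n\geq n_0$ and each closed set $U$ of diameter at most $2^{1-n}$,
\[
\mathbb{P}\bigl(\xi\in G,\ \mu_\xi\in U\bigm|(\xi_k)_{k\neq n}\bigr)\leq e^{-2H_n}.
\]
Then $\Lambda_f$ is not $\sigma$-finite on $\wass_p(X)$.
\end{lemm}

\begin{proof}
The non-zero measure $M(U)=\mathbb{P}(\xi\in G,\mu_\xi\in U)$ satisfies $M(U)\leq f(\diam U)^2$ for all small closed sets. If $\Lambda_f(A)<\infty$, the outer $M$-measure of $A$ is therefore at most $f(\varepsilon)(\Lambda_f(A)+1)$ for every small $\varepsilon$, so it is zero. Countably many such sets cannot cover $\wass_p(X)$.
\end{proof}

We use Hoeffding's inequality in the following form: a sum of $K$ independent indicator variables exceeds its mean by at least $tK$ with probability at most $e^{-2t^2K}$.

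\subsection{Sparse atoms: proof of Theorem \ref{theo:size}}

By hypothesis there is $c_0>0$ such that, for every large $N$, the space $X$ contains $N$ points at mutual distances at least $c_0N^{-1/d}$. Replacing $H(r)$ by $\max(H(r),r^{-d/2})$ decreases $f$ and keeps $I_f[\Psi]$ finite, so we may assume $H_n\geq2^{nd/2}$, that is, $u_n\geq2^{-n/2}$.

Let $A$ be a large constant, to be chosen below, and put
\[
J_n=\Bigl\lceil\frac1{A\Psi(u_n)}\Bigr\rceil,\quad
K_n=\Bigl\lceil\frac{8H_n}{\log J_n}\Bigr\rceil,\quad
N_n=K_nJ_n,\quad h_n=c_0N_n^{-1/d}.
\]
By \eqref{eq:series}, $\sum1/J_n<\infty$ and $u_n\to0$. Since $\log J_n=O(n)$, the sequence $K_n$ grows exponentially. Choose $n_0$, depending on $A$, so that
\[
\sum_{n\geq n_0}\frac1{J_n}\leq\frac1{32},\qquad\sum_{n\geq n_0}e^{-K_n/32}\leq\frac12,
\]
and so that for all $n\geq n_0$
\begin{equation}\label{eq:JK}
J_n\leq\frac2{A\Psi(u_n)},\quad
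\log J_n\geq\frac\theta2\log\Bigl(e+\frac1{u_n}\Bigr),\quad
K_n\leq\frac{16H_n}{\log J_n}.
\end{equation}

For each $n\geq n_0$ take $N_n$ points at mutual distances at least $h_n$, called the \emph{sites} of level $n$. Divide them into $K_n$ groups of $J_n$ sites. Let $\xi_n=(\xi_{n,i})_{i\leq K_n}$ consist of one site in each group, chosen uniformly and independently. Fix $o\in X$ and set
\[
\mu_\xi=\sum_{n\geq n_0}\frac1{N_n}\sum_{i\leq K_n}\delta_{\xi_{n,i}}
+\Bigl(1-\sum_{n\geq n_0}\frac1{J_n}\Bigr)\delta_o.
\]

Call a site $x$ of level $n$ \emph{crowded} if $\mu_\xi$, with its $n$-th term removed, gives mass more than $1/(2N_n)$ to $B(x,h_n/2)$. This notion does not depend on $\xi_n$. These balls are disjoint and at most one of them contains $o$, so at most $1+N_n/16\leq N_n/8$ sites of level $n$ are crowded. Let $G$ be the event that, for every $n$, at most $K_n/4$ of the sites $\xi_{n,i}$ are crowded. Hoeffding's inequality, applied conditionally on the other levels, gives
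\[
\mathbb{P}(G)\geq1-\sum_{n\geq n_0} e^{-K_n/32}\geq\tfrac12.
\]

Suppose that $\xi,\xi'\in G$ differ only at level $n$, and do so in at least $K_n/2$ groups. Then at least $K_n/4$ sites $x$ of level $n$ are chosen by $\xi$, not chosen by $\xi'$, and not crowded. For each of them,
\[
\mu_\xi(\{x\})\geq\frac1{N_n},\qquad\mu_{\xi'}(B(x,h_n/2))\leq\frac1{2N_n}.
\]
Every coupling thus moves a mass at least $1/(2N_n)$ from $x$ by a distance at least $h_n/2$. Using \eqref{eq:JK},
\begin{align*}
\dw_p(\mu_\xi,\mu_{\xi'})&\geq(8J_n)^{-1/p}\,\frac{h_n}2
\geq c\,J_n^{-1/\theta}(\log J_n)^{1/d}H_n^{-1/d}\\
&\geq c\,A^{1/\theta}u_nH_n^{-1/d}=c\,A^{1/\theta}2^{-n},
\end{align*}
with $c$ independent of $A$. Choose $A$ so that this exceeds $2^{1-n}$.

Now fix the levels other than $n$ and a set $U$ of diameter at most $2^{1-n}$. The values of $\xi_n$ for which $\xi\in G$ and $\mu_\xi\in U$ all agree with any one of them in more than $K_n/2$ groups. Since $J_n\geq16$, their total probability is at most
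\[
2^{K_n}J_n^{-K_n/2}\leq J_n^{-K_n/4}\leq e^{-2H_n}.
\]
Lemma \ref{lemm:frostman} concludes the proof.\qed

\subsection{Fluctuating densities}

\begin{prop}\label{prop:signs}
Let $E$ be a compact set of positive measure in an Ahlfors $d$-regular space. If $I_f[u^2]<\infty$, then $\Lambda_f$ is not $\sigma$-finite on $\wass_p(E)$, for every $p$.
\end{prop}

\begin{proof}
Take $\mm$ and $c_0$ as in $(*)$ and put
\[
\varepsilon=\frac{c_0^2}{16},\quad N_n=\lceil16H_n\rceil,\quad
h_n=\Bigl(\frac{c_0}{N_n}\Bigr)^{1/d},\quad a_n=\frac{3\cdot2^{-n}}{\varepsilon h_n}.
\]
For large $n$ there are $N_n$ points $x_{n,i}$ at mutual distances at least $4h_n$, with $\mm(B(x_{n,i},h_n))\geq16\varepsilon/N_n$. We have $a_n\leq Cu_n$. By \eqref{eq:series} we can choose $n_0$ so that $\sum_{n\geq n_0}a_n^2\leq\varepsilon/32$, and so that $a_n\leq1/8$ and $N_n\geq8$ for $n\geq n_0$.

Let the $\xi_{n,i}$ be independent uniform signs, $\xi_n=(\xi_{n,i})_{i\leq N_n}$, and
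\[
g_\xi=\sum_{n\geq n_0}a_n\sum_{i\leq N_n}\xi_{n,i}\one_{B(x_{n,i},2h_n)}.
\]
At each point the series converges almost surely, and its sum has variance at most $\varepsilon/32$. Let $G$ be the event that the series converges $\mm$-almost everywhere and $\mm(|g_\xi|>1/4)\leq\varepsilon$. By Fubini's theorem and the inequalities of Chebyshev and Markov, $\mathbb{P}(G)\geq1/2$. Fix $o\in E$, let $\chi(t)=\min(1,\max(0,t+\frac12))$, and set
\[
\mu_\xi=\chi(g_\xi)\,\mm+\Bigl(1-\int\chi(g_\xi)\,\dd\mm\Bigr)\delta_o.
\]

Suppose that $\xi,\xi'\in G$ differ only at level $n$, and do so in at least $N_n/4$ signs. Let $\Delta$ be the set of indices where they differ, omitting the one, if any, with $o\in B(x_{n,i},2h_n)$. Then $|\Delta|\geq N_n/8$. The function
\[
\psi=\sum_{i\in\Delta}\xi_{n,i}\bigl(2h_n-\varrho(\cdot,x_{n,i})\bigr)_+
\]
vanishes at $o$. It is $2$-Lipschitz, because its terms are $1$-Lipschitz and vanish outside disjoint balls.

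The product $\psi\cdot(\chi(g_\xi)-\chi(g_{\xi'}))$ is non-negative. It is at least $2a_nh_n$ at the points of $\bigcup_{i\in\Delta}B(x_{n,i},h_n)$ where $|g_\xi|\leq1/4$, and these points have mass at least $2\varepsilon-\varepsilon$. By duality,
\[
\dw_p(\mu_\xi,\mu_{\xi'})\geq\dw_1(\mu_\xi,\mu_{\xi'})\geq\varepsilon a_nh_n>2^{1-n}.
\]
By Hoeffding's inequality, $\xi_n$ differs from a given vector in fewer than $N_n/4$ signs with probability at most $e^{-N_n/8}\leq e^{-2H_n}$. Lemma \ref{lemm:frostman} applies.
\end{proof}

\section{Weighted trees and null sets}\label{sec:trees}

The upper bounds rest on the fact that each individual measure has, at infinitely many scales, a short approximate description. The scales depend on the measure, and this is why Hausdorff measures are smaller than covering numbers would suggest. Encoding by thresholded subtrees is borrowed from Cohen, Dahmen, Daubechies and DeVore \cite{CDDD}.

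In this section $d>0$ is real and $\Phi$ is given by \eqref{eq:Phi}. Fix $\sigma\in(\theta,p)$, with $\sigma<2$ if $\theta<2$.

\subsection{A criterion}

An \emph{admissible tree} is a countable rooted tree $V$ with numbers $s_v\in[0,1]$ and $a_v\in[0,2]$ such that:
\begin{itemize}
\item[(T1)] for some $b<1$, we have $s_w\leq bs_v$ whenever $w$ is a child of $v$;
\item[(T2)] the sums $\sum_{v\in A}s_v^\theta$ are bounded over all antichains $A$;
\item[(T3)] $\sum_{v\in V}s_v^\theta a_v^2<\infty$.
\end{itemize}
Put $c_v=s_va_v$. For $\lambda>0$, let $T_\lambda$ be the set of ancestors of the vertices with $c_v>\lambda$, a vertex being counted among its own ancestors. For $\delta\in(0,1]$ define
\begin{align*}
K(\lambda)&=\sum_{v\in V}\min(1,c_v/\lambda)^\sigma,\\
D(\lambda,\delta)&=\lambda K(\lambda)^{1/p}+\delta\,(|T_\lambda|+1)^{1/p},\\
R(\lambda,\delta)&=\log(e/\delta)+\sum_{v\in T_\lambda}\log(e+c_v/\delta).
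\end{align*}
In the applications, $D$ will be an error and $R$ a number of bits.

Let $V_i=\{v:2^{-i-1}<s_v\leq2^{-i}\}$ for $i\geq0$. By (T1), a branch meets $V_i$ a bounded number of times, so $V_i$ is a union of boundedly many antichains. By (T2),
\begin{equation}\label{eq:count}
|V_i|\leq C2^{i\theta}.
\end{equation}
In particular $T_\lambda$ and $K(\lambda)$ are finite.

\begin{prop}\label{prop:null}
Let $W$ be a subset of a metric space $Z$, and suppose that some finite binary words have been assigned values in $Z$. Assume that for each $\mu\in W$ there are an admissible tree and a constant $C$ with the following property: for all $\lambda>0$ and all $\delta=2^{-n}$, $n\geq0$, some word of length at most $CR(\lambda,\delta)$ has its value within $CD(\lambda,\delta)$ of $\mu$.

Then $\Lambda_f(W)=0$ for every gauge with $I_f[\Phi]=\infty$.
\end{prop}

\subsection{Choosing the thresholds}

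\begin{lemm}\label{lemm:thresholds}
For every admissible tree there are numbers $\lambda_m>0$, $\delta_m\in(0,1]$, $D_m\geq D(\lambda_m,\delta_m)$ and $R_m\geq R(\lambda_m,\delta_m)$, defined for large $m$, such that $R_m\to\infty$, the ratios $D_{m+1}/D_m$ stay in a compact subset of $(0,1)$, and
\[
\sum_m\Phi\bigl(D_mR_m^{1/d}\bigr)<\infty.
\]
\end{lemm}

\begin{proof}
Let $\kappa=\frac12\min(\sigma-\theta,\theta/d,\theta)$. Given a summable sequence $x_i\geq0$, put
\[
y_m=2^{-\kappa m}+\sum_{i\geq0}x_i2^{-\kappa|i-m|}.
\]
Then $(y_m)$ is summable, $y_m\geq\max(x_m,2^{-\kappa m})$, and $y_i\leq2^{\kappa|i-m|}y_m$ for all $i,m$. We take $m$ large enough that $y_m\leq1$. Constants may depend on the tree, but not on $m$.

\smallskip
\emph{Case $\theta<2$.} Take $x_i=\sum_{v\in V_i}s_v^\theta a_v^2$, which is summable by (T3), and
\[
\lambda=\lambda_m=\delta_m=2^{-m}\sqrt{y_m}.
\]
For $v\in V_i$ let $b_v=a_v/\sqrt{y_i}$. By \eqref{eq:count} and the definition of $x_i$,
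\[
\sum_{v\in V_i}(1+b_v^2)\leq C2^{i\theta},\qquad
\frac{c_v}\lambda\leq2^{m-i+\kappa|m-i|/2}\,b_v.
\]
Since $\sigma<2$, we have $b_v^\sigma\leq1+b_v^2$. For $i\geq m$ it follows that
\begin{equation}\label{eq:tail}
\sum_{v\in V_i}(c_v/\lambda)^\sigma\leq C2^{i\theta}2^{-(\sigma-\kappa)(i-m)}
\leq C2^{m\theta}2^{-\kappa(i-m)}.
\end{equation}
The classes $V_i$ with $i<m$ contain at most $C2^{m\theta}$ vertices in all. Hence $K(\lambda)\leq C2^{m\theta}$.

For $i\geq m$, \eqref{eq:tail} also bounds the number of $v\in V_i$ with $c_v>\lambda$. Each of them has at most $C(i-m+1)$ ancestors in classes of index at least $m$. Summing over $i$ gives $|T_\lambda|\leq C2^{m\theta}$.

To bound $R$, use
\[
\log(e+c_v/\lambda)\leq
\begin{cases}
C\bigl(1+(c_v/\lambda)^\sigma\bigr)&\text{if }v\in V_i,\ i\geq m,\\
C(m-i+b_v^2)&\text{if }v\in V_i,\ i<m.
\end{cases}
\]
Both sums over $T_\lambda$ are at most $C2^{m\theta}$, and $\log(e/\lambda)\leq Cm$. As $1-\theta/p=\theta/d$, we can take
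\[
R_m=C2^{m\theta},\qquad D_m=C2^{-m\theta/d}\sqrt{y_m}.
\]
Then $\Phi(D_mR_m^{1/d})=Cy_m$ is summable.

\smallskip
\emph{Case $\theta\geq2$.} Now (T3) gives $\sum c_v^\theta<\infty$. Take $x_m=2^{-m\theta}K(2^{-m})$. This sequence is summable, because $\sigma>\theta$ implies
\[
\sum_m2^{-m\theta}\min(1,2^mc_v)^\sigma\leq Cc_v^\theta.
\]
Put
\[
\lambda=\lambda_m=2^{-m},\quad K=2^{m\theta}y_m,\quad L=\log(e+1/y_m),\quad
\delta=\delta_m=\lambda L^{-1/p},
\]
and $S=K^{-1/\theta}=\lambda y_m^{-1/\theta}$. Note that $K\geq K(\lambda)$ and $K\geq2^{m\theta/2}$. By \eqref{eq:count},
\begin{equation}\label{eq:top}
\sum_{v\,:\,s_v>S}\bigl(1+\log(s_v/S)\bigr)\leq CS^{-\theta}=CK.
\end{equation}
At most $K$ vertices have $c_v>\lambda$. Each has $s_v>\lambda/2$, so by (T1) it has at most $C(1+\log(S/\lambda))\leq CL$ ancestors $w$ with $s_w\leq S$. Together with \eqref{eq:top}, this gives $|T_\lambda|\leq CKL$. Therefore $D(\lambda,\delta)\leq C\lambda K^{1/p}$.

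To bound $R$, use
\[
\log(e+c_v/\delta)\leq
\begin{cases}
C\bigl(1+L(c_v/\lambda)^\sigma\bigr)&\text{if }c_v\leq\lambda,\\
CL+\log_+(s_v/S)&\text{if }c_v>\lambda.
\end{cases}
\]
The first line comes from $\sigma<p$, and the second from $\log(e+2S/\delta)\leq CL$. Both sums over $T_\lambda$ are at most $CKL$, and $\log(e/\delta)\leq Cm\leq CK$. We can take
\[
R_m=CKL,\qquad D_m=C\lambda K^{1/p}=C2^{-m\theta/d}y_m^{1/p}.
\]
Then $D_mR_m^{1/d}=Cy_m^{1/\theta}L^{1/d}$. The logarithm of the inverse of this quantity is comparable to $L$ for large $m$, so $\Psi(D_mR_m^{1/d})\leq Cy_m$, which is summable.

\smallskip
In both cases $R_m\to\infty$, and $D_{m+1}/D_m$ lies between $2^{-\theta/d-\kappa}$ and $2^{-\theta/d+\kappa}<1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:null}}

Let $\mu\in W$ and apply Lemma \ref{lemm:thresholds} to its tree. Rounding $\delta_m$ down to a power of $2$ changes $D$ and $R$ by bounded factors. After enlarging $D_m$ and $R_m$ by bounded factors, we may assume that $R_m$ is an integer and that some word of length at most $R_m$ has its value within $D_m$ of $\mu$.

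We claim that $H(2D_m)\geq R_m$ for infinitely many $m$. Otherwise, for all large $m$ and all $r\in[2D_m,2D_{m-1}]$, we would have
\[
u(r)\leq2D_{m-1}R_m^{1/d}\leq CD_mR_m^{1/d}.
\]
These intervals have bounded logarithmic length and cover a punctured neighborhood of $0$. So $I_f[\Phi]$ would be finite, a contradiction.

For a large integer $R$, let $r_R$ be the largest $r$ with $H(2r)\geq R$; it tends to $0$ as $R\to\infty$. Consider the closed balls of radius $r_R$ centered at the values of the words of length at most $R$. By the claim, for every $R_0$ these balls with $R\geq R_0$ cover $W$. They contribute at most $\sum_{R\geq R_0}2^{R+1}e^{-R}$ to the sum defining $\Lambda_f$, and this tends to $0$.\qed

\subsection{Writing words}\label{sec:words}

In both applications the tree has bounded branching. A word records the integer $n$ such that $\delta=2^{-n}$, the finite subtree $T=T_\lambda$, and for each $v\in T$ a bounded number of integers of size at most $C(1+c_v/\delta)$.

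The subtree is described by a depth-first traversal, with one bit for each vertex visited telling whether it belongs to $T$. An integer $k$ is written in self-delimiting form with $O(\log(2+|k|))$ bits. The word then determines the data, and its length is at most $CR(\lambda,\delta)$.

\section{Size of the Wasserstein space of a cube}\label{sec:cube}

We associate an admissible tree with each probability measure $\mu$ on $[0,1]^d$. When $p>1$, an error on the mass of a cell is expensive, because the corresponding cost is linear in that error. We therefore keep all masses exactly dyadic and encode the positions of the cells.

The construction is a variant of median splitting, as in $k$-d trees \cite{Bentley}, in which cells may overlap so that they never become thin. The coupling below follows the rescaling procedure of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. Counting cells by a product of powers of mass and volume goes back to Birman and Solomyak \cite{BS}.

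\subsection{Splitting at the median}

Let $\gamma=\theta/p\in(0,1)$, so that $1-\gamma=\theta/d$. Fix $\eta\in(0,\frac12)$ with $2^{-\gamma}(1+\eta^{1-\gamma})<1$, and let $\tau(t)=\max(t,\eta)$. For $t\in[0,1]$,
\begin{equation}\label{eq:concave}
F(t):=2^{-\gamma}\bigl(\tau(t)^{1-\gamma}+\tau(1-t)^{1-\gamma}\bigr)\leq1-c\,(t-\tfrac12)^2.
\end{equation}
Indeed, on $[\eta,1-\eta]$ the function $F$ is symmetric and uniformly concave, with $F(\frac12)=1$. Elsewhere $F\leq2^{-\gamma}(1+\eta^{1-\gamma})<1$.

Let $V$ be the tree of finite binary strings, and $|v|$ the length of $v$. We define closed boxes $B_v$ and probability measures $\mu_v$ on $B_v$, starting from $[0,1]^d$ and $\mu$ at the root.

Given $B_v$, choose a longest side $[x_v,x_v+\ell_v]$, in direction $i_v$. Let $x_v+t_v\ell_v$, with $t_v\in[0,1]$, be a median of the $i_v$-th coordinate under $\mu_v$. Write $\mu_v=\frac12(\mu_{v0}+\mu_{v1})$, where the probability measures $\mu_{v0}$ and $\mu_{v1}$ are carried by the closed lower and upper sides of the median hyperplane. The boxes $B_{v0}$ and $B_{v1}$ are obtained by replacing the chosen side with
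\[
[x_v,\ x_v+\tau(t_v)\ell_v]\quad\text{and}\quad[x_v+\ell_v-\tau(1-t_v)\ell_v,\ x_v+\ell_v]
\]
respectively. They are contained in $B_v$ and carry $\mu_{v0}$ and $\mu_{v1}$. Put
\[
s_v=2^{-|v|/p}\ell_v,\qquad a_v=|t_v-\tfrac12|.
\]
Since $\eta<\frac12$, each of the two new endpoints lies within $a_v\ell_v$ of the midpoint of the side.

\begin{lemm}
This tree is admissible.
\end{lemm}

\begin{proof}
Property (T1) holds with $b=2^{-1/p}$. By induction, every side of $B_v$ has length at least $\eta\ell_v$. Hence $s_v^\theta$ is comparable to
\[
z_v=2^{-\gamma|v|}\operatorname{vol}(B_v)^{1-\gamma}.
\]
By \eqref{eq:concave}, $z_{v0}+z_{v1}=F(t_v)z_v\leq z_v-cz_va_v^2$. Thus $z$ has sum at most $1$ on any antichain, which is (T2). Telescoping gives (T3).
\end{proof}

\subsection{Truncating the tree}

Let $T=T_\lambda$. Let $\partial T$ be the set of vertices outside $T$ whose parent is in $T$, or the root alone if $T$ is empty; thus $|\partial T|=|T|+1$. Write $\nu_v$ for the uniform probability measure on $B_v$, and set
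\[
\mu^T=\sum_{v\in\partial T}2^{-|v|}\nu_v.
\]

\begin{lemm}\label{lemm:truncate}
We have $\dw_p(\mu,\mu^T)\leq C\lambda K(\lambda)^{1/p}$.
\end{lemm}

\begin{proof}
We construct a random branch $v_0,v_1,\dots$ and random points $P_j\in B_{v_j}$. Start from the root and a uniform point $P_0$. Given $v_j=v$, cut $B_v$ into two equal halves in direction $i_v$. Let $v_{j+1}$ be $v0$ or $v1$ according as $P_j$ lies in the lower or the upper half. Let $P_{j+1}$ be the image of $P_j$ under the affine map from that half onto $B_{v_{j+1}}$ which is increasing in the $i_v$-th coordinate and fixes the others.

By induction, $v_j$ is uniform among the strings of length $j$, and given $v_j=v$ the point $P_j$ has law $\nu_v$. Moreover
\[
|P_{j+1}-P_j|\leq a_v\ell_v=2^{|v|/p}c_v\qquad(v=v_j).
\]
At the first time $j$ when $v_j\notin T$, the point $P_j$ has law $\mu^T$.

As $j\to\infty$, the law of $P_j$ tends to $\mu$. Indeed $\mu=\sum_{|v|=j}2^{-j}\mu_v$, so by (T1) and (T2) the $p$-th power of their distance is at most
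\[
C\sum_{|v|=j}s_v^p\leq C2^{-j(p-\theta)/p}.
\]
Let $\one_v$ be the indicator of the event that the branch passes through $v$. We obtain
\[
\dw_p(\mu,\mu^T)\leq\Bigl\|\sum_{v\notin T}c_v2^{|v|/p}\one_v\Bigr\|_{L^p}.
\]

We finish with a classical estimate from nonlinear approximation \cite{Temlyakov}. For a finite set $A\subset V$, the sum $\sum_{v\in A}2^{|v|/p}\one_v$ is pointwise at most $C$ times its largest term. Its $p$-th moment is therefore at most
\[
C\sum_{v\in A}2^{|v|}\,\mathbb{E}\one_v=C|A|.
\]
Apply this to $A_k=\{v:2^{-k-1}\lambda<c_v\leq2^{-k}\lambda\}$ for $k\geq0$. These sets contain all $v\notin T$ with $c_v>0$, and $|A_k|\leq2^{(k+1)\sigma}K(\lambda)$. Since $\sigma<p$,
\[
\dw_p(\mu,\mu^T)\leq C\sum_{k\geq0}2^{-k}\lambda\bigl(2^{(k+1)\sigma}K(\lambda)\bigr)^{1/p}
\leq C\lambda K(\lambda)^{1/p}.\qedhere
\]
\end{proof}

\subsection{Encoding the boxes}

Let $\delta_v=2^{|v|/p}\delta$, which increases along branches. For each $v\in T\cup\partial T$ we define approximations of the $2d$ endpoints of the sides of $B_v$, each with error at most $\delta_v$. At the root they are exact.

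Let $v\in T$, and let $\tilde x$ be the midpoint of its two approximate endpoints in direction $i_v$. Each child inherits from $v$ the $2d-1$ endpoints that have not changed. Its new endpoint is approximated by the nearest number of the form $\tilde x+k\delta_v$ with $k\in\mathbb{Z}$. The error is at most $\delta_v$, as required. The new endpoint is within $a_v\ell_v+\delta_v$ of $\tilde x$, so
\[
|k|\leq2+a_v\ell_v/\delta_v=2+c_v/\delta.
\]
Record $\delta$, $T$, and for each $v\in T$ the direction $i_v$ and these two integers. By \S\ref{sec:words} this takes at most $CR(\lambda,\delta)$ bits, and the word determines all the approximate endpoints.

For $v\in\partial T$, let $\tilde\nu_v$ be the law of a point of $\mathbb{R}^d$ whose coordinates are independent and uniform between the corresponding approximate endpoints. Then $\dw_p(\nu_v,\tilde\nu_v)\leq\sqrt d\,\delta_v$. We assign to the word the value
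\[
\tilde\mu=\sum_{v\in\partial T}2^{-|v|}\tilde\nu_v
\]
in the space $Z$ of compactly supported probability measures on $\mathbb{R}^d$, with the distance $\dw_p$. We have
\[
\dw_p(\mu^T,\tilde\mu)^p\leq C\sum_{v\in\partial T}2^{-|v|}\delta_v^p=C\delta^p(|T|+1).
\]
With Lemma \ref{lemm:truncate}, this gives $\dw_p(\mu,\tilde\mu)\leq CD(\lambda,\delta)$.

\subsection{Proof of Theorem \ref{theo:main}}

If $I_f[\Phi]=\infty$, Proposition \ref{prop:null} now gives $\Lambda_f(\wass_p([0,1]^d))=0$. A $d$-rectifiable space $X$ is a Lipschitz image of a subset of the cube, which we may take compact by extending the map to its closure. Thus $\wass_p(X)$ is a Lipschitz image of a subset of $\wass_p([0,1]^d)$, and the first conclusion passes to it.

Suppose that $I_f[\Phi]<\infty$. By \S\ref{sec:spaces}, $X$ contains a bi-Lipschitz copy of a compact set $E\subset[0,1]^d$ of positive measure. If $\theta<2$, apply Proposition \ref{prop:signs} to $E$. If $\theta\geq2$, apply Theorem \ref{theo:size}, whose hypothesis holds because $N(E,r)\geq cr^{-d}$.\qed

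\section{The case of regular spaces}\label{sec:regular}

We prove Theorem \ref{theo:regular}.

\subsection{The exponent $p=1$}

Here $\theta=d/(d+1)$ and $\sigma<1$, and \eqref{eq:Phi} gives $\Phi(u)=u^2$. The convergent case is Proposition \ref{prop:signs}. For the divergent case we check the hypothesis of Proposition \ref{prop:null}, using a variant of the $\ell^1$ coordinates of \cite{K15}.

Let $V$ be the tree of the partitions of \S\ref{sec:spaces}, which has bounded branching. Let $Q_v\in\mathcal{Q}_{|v|}$ be the cell of $v$, and $\mm_v$ the normalized restriction of $\mm$ to $Q_v$. Fix $\mu\in\wass_1(X)$. For each child $w$ of a vertex $v$, set
\[
\pi_w=\frac{\mm(Q_w)}{\mm(Q_v)}\geq c,\qquad e_w=\mu(Q_w)-\pi_w\,\mu(Q_v).
\]
With sums running over the children of $v$, put
\[
s_v=4^{-|v|}\mu(Q_v),\qquad a_v=\frac{\sum_w|e_w|}{\mu(Q_v)},
\]
and $a_v=0$ if $\mu(Q_v)=0$. Thus $c_v=4^{-|v|}\sum_w|e_w|$.

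This tree is admissible. Property (T1) is clear. Since $d(1-\theta)=\theta$, the number $s_v^\theta$ is comparable to $z_v=\mu(Q_v)^\theta\mm(Q_v)^{1-\theta}$. On any bounded interval of $[0,\infty)$ we have
\[
x^\theta\leq1+\theta(x-1)-c(x-1)^2.
\]
When $\mu(Q_v)>0$, apply this to $x_w=\mu(Q_w)/(\pi_w\mu(Q_v))$ and average with the weights $\pi_w$. By the Cauchy--Schwarz inequality,
\[
\sum_wz_w=z_v\sum_w\pi_wx_w^\theta\leq z_v(1-ca_v^2).
\]
Properties (T2) and (T3) follow as before.

The measures $\sum_{|v|=j}\mu(Q_v)\mm_v$ tend to $\mu$ in $\wass_1(X)$. As the $e_w$ have sum zero over the children of each vertex, telescoping gives
\[
\mu=\mm+\sum_{v\in V}\sum_we_w(\mm_w-\mm_v),\qquad\|\mm_w-\mm_v\|\leq C4^{-|v|}.
\]
For each child $w$ of each $v\in T=T_\lambda$, record the integer $k_w$ nearest to $4^{-|v|}e_w/\delta$. It satisfies $|k_w|\leq1+c_v/\delta$, so the word has length at most $CR(\lambda,\delta)$. Assign to it the value
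\[
\tilde\mu=\mm+\sum_{v\in T}\sum_w4^{|v|}\delta\,k_w(\mm_w-\mm_v)
\]
in the space $Z$ of signed measures of total mass $1$, with the distance given by $\|\cdot\|$. Since $\sigma<1$ and $c_v\leq\lambda$ outside $T$,
\[
\|\mu-\tilde\mu\|\leq C\sum_{v\notin T}c_v+C\delta|T|\leq C\lambda K(\lambda)+C\delta|T|\leq CD(\lambda,\delta).
\]
Proposition \ref{prop:null} applies.

\subsection{Ultrametric spaces}

If $\varrho$ is an ultrametric, then $\varrho^p$ is a metric. It makes $X$ Ahlfors $(d/p)$-regular, and its $L^1$ Wasserstein distance is $\dw_p^p$. The measure $\Lambda_f$ for $\dw_p$ is the measure $\Lambda_{\tilde f}$ for $\dw_p^p$, where $\tilde f(r^p)=f(r)$. In dimension $d/p$, the function associated with $\tilde f$ is
\[
\tilde u(r^p)=r^pH(r)^{p/d}=u(r)^p.
\]
The test for the exponent $1$ therefore becomes the convergence of $I_f[u^{2p}]$.\qed

\section{Concluding examples}\label{sec:examples}

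\subsection{Logarithmic corrections}

For the gauge $f_\beta$ of \eqref{eq:fbeta} we have $u(r)=t^{-\beta/d}$, where $t=\log1/r$. The measure $\Lambda_{f_\beta}$ on $\wass_p(X)$ is therefore zero for $\beta\leq\beta_0$ and non-$\sigma$-finite for $\beta>\beta_0$, where
\[
\beta_0=\begin{cases}
\min\bigl(\frac d2,\,1+\frac dp\bigr)&\text{if $X$ is $d$-rectifiable},\\[3pt]
\frac d{2p}&\text{if $X$ is Ahlfors $d$-regular and ultrametric}.
\end{cases}
\]
At the endpoint with $\theta\geq2$, the integral is comparable to $\int^\infty t^{-1}(\log t)^{-\theta/d}\,\dd t$, which diverges because $\theta<d$. In all these cases the gauges $\exp(-cr^{-d})$, for any $c>0$, give measure zero.

The cube $[0,1]^d$ and the space $Y(2^d,2)$ have comparable covering numbers, but different values of $\beta_0$ for every $p>1$. So for $p>1$, no test depending only on the order of magnitude of $N(X,r)$ can be necessary and sufficient for all compact spaces.

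\subsection{Proof of Corollary \ref{coro:embed}}

A co-Lipschitz map would make $\wass_p(X)$ a Lipschitz image of a subset of $\wass_{p'}(X')$. It is therefore enough to find a gauge for which the test converges for $p$ and diverges for $p'$.

In the ultrametric case, take $f_\beta$ with $\beta=d/(2p')$.

In the rectifiable case, let $\theta\geq2$ and $\theta'<\theta$ correspond to $p$ and $p'$. Take
\[
H(r)=r^{-d}(t\log t)^{-d/\theta},\qquad\text{so that}\qquad u^\theta=\frac1{t\log t}.
\]
Then $\Psi(u)$ is comparable to $t^{-1}(\log t)^{-1-\theta/d}$, and the test for $p$ converges. Whether $\theta'<2$ or $\theta'\geq2$, the integrand of the test for $p'$ is at least $u^\theta$ for small $r$, so that test diverges.\qed

\medskip
We have not determined the test for a general Ahlfors regular space when $p>1$; Theorem \ref{theo:size} and Proposition \ref{prop:signs} then give sufficient conditions only. We also leave open whether the Wasserstein space of some infinite compact space carries a positive $\sigma$-finite Hausdorff measure.

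\end{document}
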